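# DIMENSION-FREE BOUNDS FOR POLYNOMIALS ON PRODUCTS OF DISCRETE SETS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Bounds for polynomials in terms of their values on a set of nodes are shown to carry over to products of arbitrarily many such sets. Suppose that each factor has norming constant at most $\Lambda$ in degree $K-1$. Then polynomials of total degree $d$, and of degree less than $K$ in each variable, have norming constant at most $(2K\Lambda)^{2d/K}$ on the product. The nodes are arbitrary, and the power of $\Lambda$ is best possible. The optimal growth rate in $d$ is characterized exactly. For subsets of an interval, the constant in total degree $d$ is at most an absolute multiple of the one-dimensional constant in degree $3d$. Combined with a bound for Hahn polynomials, these results extend the Coppersmith–Rivlin inequality to every dimension and determine the growth of polynomials bounded on $\{0,\ldots,N\}^n$ up to a power of the degree, uniformly in $n$.

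AMS Subject Classification: 41A17, 41A63, 33C45

Keywords and phrases: norming sets, Hahn polynomials, equally spaced nodes, moment problem, dimension-free inequalities.

## 1. Introduction

Let $\Pi_j$ denote the complex polynomials of degree at most $j$ on $\mathbb C^k$, and let $\|\cdot\|_Y$ be the maximum norm on a nonempty compact set $Y\subset\mathbb C^k$. The norming constant of $Y$ at a point $x$ is

$$\Lambda_j(x,Y)=\sup\{|g(x)|:\ g\in\Pi_j,\ \|g\|_Y\le 1\}.\tag{1.1}$$

If $k=1$ and $Y$ has $j+1$ points, this is the Lebesgue function of interpolation. For real data its square is the smallest standardized variance with which a polynomial regression can be estimated at $x$ from observations in $Y$ (Elfving (1952)). Its role in least squares approximation is discussed by Calvi and Levenberg (2008).

The basic example is the grid $G_N=\{0,\ldots,N\}$, on which the Hahn polynomials are orthogonal. Zaremba (1975) bounded these polynomials on the grid, and Dette (1995) bounded them on the whole interval $[0,N]$. The passage from grid to interval for arbitrary polynomials was studied by Ehlich and Zeller (1964), Coppersmith and Rivlin (1992) and Rakhmanov (2007). In particular, Coppersmith and Rivlin found absolute constants $a,b,\delta>0$ such that

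$$\Lambda_j(x,G_N)\le a\exp(bj^2/N)\qquad(x\in[0,N],\ j\le\delta N).\tag{1.2}$$

This paper is concerned with the corresponding problem on products $Y_1\times\cdots\times Y_n$. Let $\Pi^n_{d,D}$ be the space of polynomials in $z_1,\ldots,z_n\in\mathbb C^k$ of total degree at most $d$ and of degree at most $D\ge1$ in each $z_i$. Throughout, $K=D+1$. If $\Lambda_D(x_i,Y_i)\le\Lambda$ for all $i$, treating one variable after another gives the constant $\Lambda^n$. Becker, Klein, Slote, Volberg and Zhang (2025) proved for $K$ nodes in the unit disc that this can be replaced by $C^d$, where $C$ depends on $K$ and on the separation of the nodes but not on $n$.

Section 2 contains a lemma on a moment problem. In Section 3 it is used to prove, for arbitrary sets $Y_i$, that

$$|f(x_1,\ldots,x_n)|\le(2K\Lambda)^{2d/K}\,\|f\|_{Y_1\times\cdots\times Y_n}\qquad(f\in\Pi^n_{d,D}).\tag{1.3}$$

Thus the one-dimensional constant enters the base only through a $K$th root. For $d=D$, passing from one variable to any number of variables replaces $\Lambda$ by at most $4(d+1)^2\Lambda^2$. For subsets of an interval we also remove the power of the degree. Section 4 treats the grid $G_N^n$, where Dette's bound for Hahn polynomials yields the exact exponential growth in every dimension.

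## 2. Preliminaries

Fix $D$, $Y$ and $x$, and let $\mathbb T$ be the unit circle. We denote by $\mathcal A_D$ the linear space of finite sums

$$H(\zeta,y)=\sum_{m\ge0}h_m(y)\zeta^m,\qquad h_m\in\Pi_{\min(m,D)}.$$

In particular, $h_0$ is a constant. A number $r\in(0,1)$ is called *admissible* for $(x,Y)$ if, for all $H\in\mathcal A_D$,

$$\operatorname{Re}H\ge0\ \text{ on }\mathbb T\times Y\quad\Longrightarrow\quad\operatorname{Re}H(r,x)\ge0.\tag{2.1}$$

Let $r_D(x,Y)$ be the supremum of the admissible numbers, or $0$ if there are none.

Suppose that $r$ is not admissible. Take an $H$ violating (2.1), subtract the constant $H(r,x)$, and multiply by a suitable positive number. By the minimum principle, this produces $H\in\mathcal A_D$ and $c>0$ with

$$\operatorname{Re}H(\zeta,y)\ge c\quad(|\zeta|\le1,\ y\in Y),\qquad |h_0|=1,\qquad H(r,x)=0.\tag{2.2}$$

An admissible number, on the other hand, gives a family of probability measures whose moments depend analytically on a parameter. The auxiliary variable $\zeta$ is the homogenizing variable familiar from the theory of Siciak's extremal function. The disintegration below follows an idea of Alexander and Wermer (1985).

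**Lemma 2.1.** *Let $r$ be admissible for $(x,Y)$. There is a measurable family $(\xi_\zeta)_{\zeta\in\mathbb T}$ of probability measures on $Y$ such that, for $j\le D$ and $g\in\Pi_j$, the function*

$$\varphi(\zeta)=\zeta^j\int_Y g\,d\xi_\zeta$$

*belongs to the Hardy space $H^\infty$, and its analytic extension satisfies $\varphi(r)=r^jg(x)$.*

**Proof.** By (2.1), the map $\operatorname{Re}H|_{\mathbb T\times Y}\mapsto\operatorname{Re}H(r,x)$ is a well defined positive functional. Its domain contains the constants, and it sends $1$ to $1$. The theorems of Hahn–Banach and Riesz provide a probability measure $\xi$ on $\mathbb T\times Y$ representing it. Using both $H$ and $iH$, we get

$$\int H\,d\xi=H(r,x)\qquad(H\in\mathcal A_D).$$

The choices $H=\zeta^m$ show that the first marginal of $\xi$ is the Poisson measure

$$d\omega(\zeta)=\frac{(1-r^2)\zeta}{(\zeta-r)(1-r\zeta)}\,\frac{|d\zeta|}{2\pi}.$$

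Let $\xi_\zeta$ be the conditional distribution of $y$ given $\zeta$. Then $\varphi$ is bounded, and since $\zeta^{m+j}g\in\mathcal A_D$,

$$\int\zeta^m\varphi\,d\omega=r^{m+j}g(x)\qquad(m\ge0).\tag{2.3}$$

Hence $\int p\varphi\,d\omega=0$ for every polynomial $p$ vanishing at $r$. Taking $p=(\zeta-r)(1-r\zeta)\zeta^m$ gives $\int\zeta^{m+1}\varphi\,|d\zeta|=0$ for all $m\ge0$. Therefore $\varphi\in H^\infty$, and the case $m=0$ of (2.3) identifies $\varphi(r)$. ∎

## 3. Bounds on product sets

The measures of Lemma 2.1 are indexed by the same circle for every pair $(x,Y)$. They can therefore be multiplied, even when the sets and points differ. The resulting bound has the optimal growth rate.

**Theorem 3.1.**

*a) If $r$ is admissible for each of $(x_1,Y_1),\ldots,(x_n,Y_n)$, then*

$$|f(x_1,\ldots,x_n)|\le r^{-d}\|f\|_{Y_1\times\cdots\times Y_n}\qquad(f\in\Pi^n_{d,D}).$$

*b) Let $C(d)$ be the supremum of $|f(x,\ldots,x)|$ over all $n$ and all $f\in\Pi^n_{d,D}$ with $\|f\|_{Y^n}\le1$. Then, with $1/0=\infty$,*

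$$\lim_{d\to\infty}C(d)^{1/d}=\frac1{r_D(x,Y)}.$$

**Proof.** Let $\xi_{i,\zeta}$ be the measures of Lemma 2.1 for $(x_i,Y_i)$, and put

$$F(\zeta)=\zeta^d\int f\,d(\xi_{1,\zeta}\otimes\cdots\otimes\xi_{n,\zeta}).$$

Suppose first that $f$ is a monomial, of degree $j_i$ in $z_i$. Then $F$ is the product of $\zeta^{d-\sum j_i}$ and $n$ functions of the kind described in the lemma. Thus $F\in H^\infty$ and $F(r)=r^df(x_1,\ldots,x_n)$. By linearity both statements hold for all $f\in\Pi^n_{d,D}$. On $\mathbb T$ we have $|F|\le\|f\|_{Y_1\times\cdots\times Y_n}$, so a) follows from the maximum principle.

For b), multiplication of polynomials in disjoint groups of variables gives $C(d+d')\ge C(d)C(d')\ge1$. The limit therefore exists, and by a) it is at most $1/r_D(x,Y)$. It remains to show that it is at least $1/r$ whenever $r\in(0,1)$ is not admissible.

Choose $H$ as in (2.2), and define polynomials $F_m$ by

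$$\Big(h_0+\sum_{l\ge1}t_l\zeta^l\Big)^{-1}=\sum_{m\ge0}F_m(t_1,\ldots,t_m)\zeta^m.$$

Every monomial $t_{l_1}\cdots t_{l_s}$ of $F_m$ satisfies $l_1+\cdots+l_s=m$. For $y_1,\ldots,y_n\in Y$, substitute $t_l=n^{-1}\sum_i h_l(y_i)$. The expression in parentheses then has real part at least $c$ on the closed disc, so $|F_m|\le1/c$ by Cauchy's estimate.

For $n\ge m$, replace each monomial $t_{l_1}\cdots t_{l_s}$ by the average of $h_{l_1}(y_{i_1})\cdots h_{l_s}(y_{i_s})$ over *distinct* indices $i_1,\ldots,i_s$. This defines a polynomial $f_{m,n}\in\Pi^n_{m,D}$. For fixed $m$, the proportion of index tuples with a repetition is $O(1/n)$. Consequently

$$\|f_{m,n}\|_{Y^n}\le\frac1c+O(1/n),\qquad f_{m,n}(x,\ldots,x)=F_m(h_1(x),\ldots,h_m(x)).$$

Letting $n\to\infty$, we see that the $m$th Taylor coefficient of $1/H(\zeta,x)$ has modulus at most $C(m)/c$. This function has a pole at $r$, whence $\limsup C(m)^{1/m}\ge1/r$. ∎

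The next theorem is the main result. It shows that the ordinary norming constants (1.1) suffice to produce an admissible number. Inequality (1.3) is the case $R=1$, $M=\Lambda$.

**Theorem 3.2.** *Let $M,R\ge1$, and suppose that*

$$\Lambda_j(x_i,Y_i)\le MR^j\qquad(0\le j\le D,\ 1\le i\le n).$$

*Then every $f\in\Pi^n_{d,D}$ satisfies*

$$|f(x_1,\ldots,x_n)|\le R^d\,(2KM)^{2d/K}\,\|f\|_{Y_1\times\cdots\times Y_n}.\tag{3.1}$$

**Proof.** Put $s=(2KM)^{-2/K}$ and $r=s/R$. By Theorem 3.1 it is enough to show that $r$ is admissible for each pair $(x,Y)=(x_i,Y_i)$. Assume that it is not, and choose $H$ as in (2.2). Define polynomials $g_m$ by

$$g_0=\frac1{h_0},\qquad h_0g_m=-\sum_{l=1}^mh_lg_{m-l}\quad(m\ge1).\tag{3.2}$$

Then $g_m\in\Pi_m$, and $\sum g_m(y)\zeta^m$ is the Taylor series of $1/H(\zeta,y)$.

For $y\in Y$, both $H(\cdot,y)$ and its reciprocal have positive real part in the unit disc and modulus one at the origin. Carathéodory's coefficient inequality gives $\|h_l\|_Y\le2$ and $\|g_m\|_Y\le2$. Since $h_l\in\Pi_{\min(l,D)}$, the hypothesis implies

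$$|h_l(x)|\le2MR^l\quad(l\ge0),\qquad |g_m(x)|\le2MR^m\quad(0\le m\le D).$$

By (3.2) we have the polynomial identity

$$H(\zeta,y)\sum_{m=0}^Dg_m(y)\zeta^m=1+\sum_{m=0}^D\ \sum_{l\ge K-m}g_m(y)h_l(y)\zeta^{l+m}.$$

Its left side vanishes at $(r,x)$. Therefore

$$1\le4M^2K\,\frac{s^K}{1-s}=\frac1{K(1-s)}.$$

But $K\ge2$, so $s^K\le\frac1{16}<\frac14\le(1-1/K)^K$. This means that $K(1-s)>1$, a contradiction. ∎

**Remark 3.3.** If $\Lambda_j(x_i,Y_i)\le R^j$ for *all* $j$, we may let $K\to\infty$ in (3.1). This gives

$$|f(x_1,\ldots,x_n)|\le R^{\deg f}\|f\|_{Y_1\times\cdots\times Y_n},\tag{3.3}$$

which is the classical product formula of Siciak (1962). That hypothesis fails if some $Y_i$ is finite and $x_i\notin Y_i$. Theorem 3.2 is a version of the formula which uses only finitely many degrees.

For finite sets the closest earlier result is that of Becker et al. (2025), who also deform a product of interpolation formulas along a one-parameter family of measures. The multi-affine case goes back to Klimek (1995). The base obtained by Becker et al. is of order $(\log K)^2$ for the $K$th roots of unity. The base in (1.3) tends to $1$ for every sequence of node sets whose Lebesgue constants grow subexponentially. For arbitrary $K$ nodes in the closed unit disc with mutual distances at least $\eta$, Lagrange's formula gives $\Lambda\le K(2/\eta)^{K-1}$ on the disc. The base is then at most $32/\eta^2$.

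**Remark 3.4.** Products of univariate polynomials show that

$$1/r_D(x,Y)\ge\Lambda_j(x,Y)^{1/j}\qquad(1\le j\le D).$$

With $\Lambda=\Lambda_D(x,Y)$, the optimal base therefore always lies between $\Lambda^{1/D}$ and $(2K\Lambda)^{2/K}$.

The power $2/K$ of $\Lambda$ cannot be lowered. Take $K=2m$, $x=0$ and $Y=\{l,l+\varepsilon:1\le l\le m\}$, and let $\varepsilon\to0$. Lagrange's formula gives $\Lambda_D=O(1/\varepsilon)$, while the polynomial $\prod_l(y-l)$ gives $\Lambda_m\ge c_m/\varepsilon$. The optimal base is thus at least $c_m'\Lambda_D^{2/K}$.

A power of $K$ is needed as well. Let $Y$ consist of the $K$th roots of unity and let $x=e^{i\pi/K}$, so that $\Lambda_D=O(\log K)$. Consider

$$H(\zeta,y)=1-\zeta\,\frac{1+y}2-\frac{\zeta^D}8\,(2-y-y^D).$$

On $Y$ the last bracket equals $|1-y|^2$, and $1-|1+y|/2\ge|1-y|^2/8$. Hence $\operatorname{Re}H\ge0$ on $\mathbb T\times Y$. However,

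$$\operatorname{Re}H(r,x)=1-r\cos^2\frac{\pi}{2K}-\frac{r^D}4$$

is negative for $r=K^{-\gamma/K}$ when $\gamma\in(0,1)$ is fixed and $K$ is large. So the factor $K^2$ inside the $K$th root in (1.3) cannot be replaced by a power below $1$. We do not determine the best power between $1$ and $2$.

For subsets of an interval, the power of the degree disappears if the total degree is slightly smaller than the degree for which the one-dimensional bound is known.

**Theorem 3.5.** *Let $Y_1,\ldots,Y_n$ be compact subsets of $I=[-1,1]$ such that $\|g\|_I\le\Lambda\|g\|_{Y_i}$ for all $g\in\Pi_D$ and all $i$. If $f$ has total degree at most $d$, where $1\le d<D$, then*

$$\|f\|_{I^n}\le2\left\{\Lambda\Big(\frac{23D}{D-d}\Big)^2\right\}^{2d/(D-d)}\|f\|_{Y_1\times\cdots\times Y_n}.\tag{3.4}$$

*For $d\le(1-\varepsilon)D$ the constant is bounded in terms of $\Lambda$ and $\varepsilon$ alone. For $D=3d$ it is less than $2400\Lambda$.*

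**Proof.** We enlarge the nodes to small discs, apply (3.3), and absorb the error. Put

$$\Delta(y)=\max\Big\{\frac{\sqrt{1-y^2}}D,\frac1{2D^2}\Big\},\qquad E_i=\bigcup_{y\in Y_i}\{z:|z-y|\le\eta\Delta(y)\},$$

where $\eta\in(0,1)$ will be chosen later. Write $\mathbf Y=\prod Y_i$ and $\mathbf E=\prod E_i$.

*Step 1.* Let $z=\cos(t+i/D)$ with $t$ real, and let $y\in I$. Then

$$|z-y|^2=\big(\cos t-y\cosh\tfrac1D\big)^2+(1-y^2)\sinh^2\tfrac1D,$$

and

$$2\cosh\tfrac1D=|z-1|+|z+1|\le2+2|z-y|.$$

Hence $|z-y|\ge\Delta(y)$, so the disc of radius $\Delta(y)$ about $y$ lies within the ellipse traced by $z$. Within this ellipse, Bernstein's inequality gives $\Lambda_j(\cdot,I)\le e^{j/D}$. By (3.3), $|f|\le e\|f\|_{I^n}$ on every product of such discs.

For $\mathbf z\in\mathbf E$, choose corresponding centers $\mathbf y\in\mathbf Y$ and apply Schwarz's lemma to $s\mapsto f(\mathbf y+s(\mathbf z-\mathbf y)/\eta)-f(\mathbf y)$. This gives

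$$\|f\|_{\mathbf E}\le\|f\|_{\mathbf Y}+2e\eta\,\|f\|_{I^n}.\tag{3.5}$$

*Step 2.* Let $m=\lceil(D-d)/2\rceil$ and fix $x=\cos t\in I$. With $J(v)=\{\sin(mv/2)/(m\sin(v/2))\}^2$, define $q\in\Pi_{m-1}$ by

$$q(\cos\phi)=\frac{J(t-\phi)+J(t+\phi)}{1+J(2t)}.$$

Then $q(x)=1$. Let $y=\cos\phi$ with $0\le\phi\le\pi$, and put $\sigma_\pm=|\sin((t\pm\phi)/2)|$. We have $|x-y|=2\sigma_+\sigma_-$ and $\sigma_\mp\le\sigma_\pm+\sin\phi$. Also $J(t\pm\phi)\sigma_\pm^2\le m^{-2}$ and $J(t\pm\phi)\sigma_\pm\le m^{-1}$. It follows that

$$|q(y)(x-y)|\le4\Big(\frac1{m^2}+\frac{\sqrt{1-y^2}}m\Big)\le12\frac{D^2}{m^2}\Delta(y).\tag{3.6}$$

*Step 3.* By the Hahn–Banach theorem there is a measure $\nu$ on $Y_i$, of total variation at most $\Lambda$, with $\int g\,d\nu=g(x)$ for all $g\in\Pi_D$. Suppose that $x\notin E_i$, and put

$$\Phi(z)=\int\frac{q(y)(x-y)}{z-y}\,d\nu(y),\qquad L=D-m+2,\qquad B=12\Lambda\frac{D^2}{m^2}.$$

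This function is analytic off $Y_i$, and $\Phi(x)=1$. Since $\int q(y)(x-y)y^l\,d\nu=0$ for $l\le D-m$, we have $\Phi(z)=O(z^{-L})$ at infinity. By (3.6), $|\Phi|\le B/\eta$ on $\partial E_i$.

For $g\in\Pi_j$, with $j$ arbitrary, the maximum principle applied to $g^L\Phi^j$ outside $E_i$ now shows that

$$\Lambda_j(x,E_i)\le(B/\eta)^{j/L}.$$

This inequality is trivial for $x\in E_i$, so it holds for all $x\in I$.

*Step 4.* Let $\tau=d/L<1$. Combining Step 3 with (3.3) and (3.5), we obtain

$$\|f\|_{I^n}\le(B/\eta)^\tau\big(\|f\|_{\mathbf Y}+2e\eta\|f\|_{I^n}\big).$$

For $\eta=(4eB^\tau)^{-1/(1-\tau)}$ the coefficient of $\|f\|_{I^n}$ on the right equals $1/2$. Thus

$$\|f\|_{I^n}\le2(4eB)^{d/(L-d)}\|f\|_{\mathbf Y}.$$

Both $m$ and $L-d$ are at least $(D-d)/2$, and $192e<23^2$. This proves (3.4). ∎

**Remark 3.6.** Suppose that every point of $I$ is within $c/d$ of a node in the metric $|\arccos x-\arccos y|$, where $c<\pi/2$. In this case a dimension-free bound already follows from the argument of Ehlich and Zeller (see Piazzon and Vianello (2018)). Theorem 3.5 needs no assumption on the spacing. For equally spaced nodes the spacing condition restricts the degree to $O(\sqrt N)$, whereas the results below cover all $d\le N$.

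## 4. Hahn polynomials and equally spaced nodes

For $1\le d\le N$, let $\Lambda(n,d,N)$ be the least constant such that

$$\|f\|_{[0,N]^n}\le\Lambda(n,d,N)\,\|f\|_{G_N^n}$$

for all polynomials $f$ of total degree at most $d$ in $n$ variables. Its size is governed by the numbers

$$b_0=1,\qquad b_j=\prod_{l=1}^{j-1}\frac{N+l}{N-l}\quad(1\le j\le N),$$

which are the bounds for the discrete Chebyshev polynomials in Corollary 3.6(b) of Dette (1995).

**Theorem 4.1.** *Let $n\ge1$ and $1\le d\le N$.*

*a) We have*

$$\frac{\sqrt{b_d}}{3d^3}\le\Lambda(1,d,N)\le\Lambda(n,d,N)\le8(d+1)^3\sqrt{b_d}.$$

*In particular, if $N\to\infty$ and $d/N\to\alpha\in(0,1]$, then uniformly in $n$,*

$$\frac1N\log\Lambda(n,d,N)\to\frac12\{(1+\alpha)\log(1+\alpha)+(1-\alpha)\log(1-\alpha)\}.$$

*b) There are absolute constants $c_1,c_2$ such that $\Lambda(n,d,N)\le c_1\exp(c_2d^2/N)$.*

*c) If $f$ has total degree at most $d$, and $x_1,\ldots,x_n$ are real with $|2x_i-N|\le\sqrt{N^2-d^2}$, then*

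$$|f(x_1,\ldots,x_n)|\le32(d+1)^5\,\|f\|_{G_N^n}.$$

**Proof.** Let $T_j=Q_j(x,-\frac12,-\frac12,N)$ be the Hahn polynomials, regarded as functions of $u=1-2x/N$. They are orthogonal for the probability weights

$$w(y)=4^{-N}\binom{2y}{y}\binom{2N-2y}{N-y}\qquad(y\in G_N).$$

The inequality $4^{-y}\binom{2y}y\ge(4y+1)^{-1/2}$, which follows by induction, gives $w(y)\ge1/(2N+1)$. We have $T_0=1$ and $T_1=u$, and the recurrence relation (Karlin and McGregor (1961)) can be written as

$$T_{j+1}-uT_j=\frac{N+j}{N-j}\,(uT_j-T_{j-1})\qquad(1\le j<N).\tag{4.1}$$

Accordingly, the orthonormal polynomials are $P_0=1$ and $P_j=\sqrt{\pi_j}\,T_j$, where

$$\pi_j=\frac{2N}{(N+j)b_j},\qquad\frac1{b_j}\le\pi_j\le\frac2{b_j}.\tag{4.2}$$

Dette's bound states that $|T_j|\le b_j$ for $|u|\le1$. We include a short proof, which also covers $j=N$. Put $S_j=T_j^2-2uT_jT_{j-1}+T_{j-1}^2$. Then $S_1=1-u^2$, and

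$$S_j=(uT_j-T_{j-1})^2+(1-u^2)T_j^2,\qquad S_{j+1}=(T_{j+1}-uT_j)^2+(1-u^2)T_j^2.$$

By (4.1), $S_{j+1}\le(b_{j+1}/b_j)^2S_j$. Hence $(1-u^2)T_j^2\le S_j\le(1-u^2)b_j^2$, which proves the bound.

Expansion in the $P_l$ and the Cauchy–Schwarz inequality now give

$$\Lambda_j(x,G_N)^2\le\sum_{l=0}^jP_l(u)^2\le(2j+1)b_j\qquad(x\in[0,N]).\tag{4.3}$$

The sequence $\log b_j$ is convex and vanishes at $j=0$. Thus $b_j\le b_d^{j/d}$ for $j\le d$, and $b_d\le4^d$ because $b_N=\binom{2N-1}N$. We also note that

$$\log b_d\le\frac{d(d-1)}{N-d}\le1\qquad\text{if }N>2d^2.\tag{4.4}$$

a) For the upper bound, apply Theorem 3.2 with $D=d$, $M=\sqrt{2d+1}$ and $R=b_d^{1/(2d)}$.

By (4.4), the lower bound is trivial if $N>2d^2$. Let $N\le2d^2$. Since $T_j(1)=1$, differentiating (4.1) shows that the differences $\delta_j=T_j'(1)-T_{j-1}'(1)$ satisfy

$$\delta_1=1,\qquad\delta_{j+1}=1+\frac{N+j}{N-j}(\delta_j+1).$$

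Consequently $T_d'(1)\ge b_d$, and Markov's inequality yields $\max_{|u|\le1}|T_d|\ge b_d/d^2$. On the grid, orthonormality and (4.2) give

$$T_d^2\le(2N+1)b_d\le9d^2b_d.$$

The quotient of these estimates is the asserted lower bound. The limit follows by comparing $N^{-1}\log b_d$ with $\int_0^\alpha\log\frac{1+t}{1-t}\,dt$.

b) If $3d\le\delta N$, combine (1.2) with Theorem 3.5 for $D=3d$. Otherwise $d<3d^2/(\delta N)$, and it suffices to observe that a) gives $\Lambda(n,d,N)\le8\cdot16^d$.

c) The orthonormal recurrence is $uP_j=a_{j+1}P_{j+1}+a_jP_{j-1}$, with the decreasing coefficients

$$a_1^2=\frac{N+1}{2N},\qquad a_j^2=\frac{(N+j)(N-j+1)}{4N^2}\quad(j\ge2).$$

The Turán-type expressions $W_j=a_j^2(P_j^2+P_{j-1}^2)-ua_jP_jP_{j-1}$ satisfy

$$W_1=a_1^2\le1,\qquad W_{j+1}-W_j=(a_{j+1}^2-a_j^2)P_j^2\le0,\qquad W_j\ge\Big(a_j^2-\frac{u^2}4\Big)P_j^2.$$

If $u^2\le1-d^2/N^2$ and $1\le j\le d$, then $4a_j^2-u^2\ge1/N$, and so $P_j^2\le4N$. When $N>2d^2$ we use instead $P_j^2\le2b_j\le2e$, from (4.2) and (4.4). In both cases $P_j^2\le8d^2$. By the first inequality in (4.3), Theorem 3.2 applies with $D=d$, $R=1$ and $M^2=8(d+1)^3$. ∎

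**Remark 4.2.** The interval in part c) is the one found by Rakhmanov (2007) for a single variable. His bound on interior subintervals contains no power of the degree, so c) is weaker than his theorem when $n=1$. It shows that the region of at most polynomial growth does not shrink as the dimension increases.

The total degree may also exceed $N$. Theorem 3.2 with $D=N$, $R=2$ and $M^2=2N+1$ gives the following consequence of (4.3). Its optimality follows from Theorem 4.1 a) with $d=N$ by taking products of univariate polynomials.

**Corollary 4.3.** *If $f$ has total degree at most $d$ and degree at most $N$ in each variable, then*

$$\|f\|_{[0,N]^n}\le2^d\,\{8(N+1)^3\}^{d/(N+1)}\,\|f\|_{G_N^n}.$$

*The smallest base for which such an inequality holds for all $n$ and $d$ tends to $2$ as $N\to\infty$.*
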